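\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\Aff}{\mathrm{Aff}(2,\bZ)}

\title{Lagrangian sections and the classification of\\ locally toric near-symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gay and Symington classified toric and locally toric near-symplectic
4-manifolds by integral affine surfaces with edge folds. We give a short,
self-contained proof of their theorem. One formula for the 2-form in polar
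coordinates supplies all the local models. Uniqueness then follows by making a
section of the fibration Lagrangian while keeping it continuous at the
vanishing circles. No sheaf cohomology, Moser argument or symplectic normal
form theorem is used, and the toric and locally toric cases are proved
together.
\end{abstract}

\section{Introduction}

By Delzant's theorem~\cite{Delzant}, a closed symplectic toric 4-manifold can
be recovered from a polygon. Very few 4-manifolds are of this kind, whereas
every closed oriented 4-manifold with $b_2^+>0$ carries a closed 2-form that is
symplectic off a union of circles~\cite{Honda,ADK}. Gay and
Symington~\cite{GS} extended Delzant's correspondence to such forms. Our purpose
is to derive their classification by elementary means.

Throughout, the manifold $X$ and the surface $B$ are connected, but need not be
compact. Surfaces may have boundary and may be nonorientable. We write
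$T=\bR^2/2\pi\bZ^2$.

\begin{defn}\label{D:near}
A closed 2-form $\omega$ on an oriented 4-manifold $X$ is
\emph{near-symplectic} if at each point $x$ either $\omega^2>0$, or
$\omega_x=0$ and the derivative $D\omega_x\colon T_xX\to\Lambda^2T_x^*X$ has
rank $3$. The zero set $Z$ of $\omega$ is its \emph{vanishing locus}.
\end{defn}

\begin{defn}\label{D:toric}
A smooth $T$-action preserving $\omega$, with generating vector fields
$V_1,V_2$, is \emph{toric} if it is effective and has a \emph{moment map}, that
is, a smooth map $p=(p_1,p_2)$ with $\omega(V_j,\cdot)=-dp_j$. A \emph{locally
toric} near-symplectic manifold is one equipped with a continuous surjection
$\pi\colon X\to B$ to a Hausdorff space which, over a connected open
neighborhood of each point, is the orbit map of a toric action. An
\emph{isomorphism} is a fiber-preserving homeomorphism $X\to X'$ restricting to
a symplectomorphism $X\setminus Z\to X'\setminus Z'$.
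\end{defn}

In~\cite{GS} the map $\pi$ is also required to be a smooth map to a surface
with corners. We never use this assumption, and the fibrations we construct
satisfy it.

Let $\Aff$ be the group of maps $p\mapsto Ap+c$ with $A\in GL(2,\bZ)$ and
$c\in\bR^2$. On the half-plane $H=\{(z,u)\mid u\ge0\}$ define
\[
  \psi(z,u)=(z^2-u,\;2zu).
\]

\begin{defn}\label{D:base}
An \emph{edge-folded surface} is a topological surface $B$ with a closed
discrete set $F\subset\del B$ of \emph{fold points} and a maximal atlas on
$B\setminus F$, with charts onto open subsets of $[0,\infty)^2$ and transition
maps locally in $\Aff$. A map to $\bR^2$ is an \emph{integral affine immersion}
if it is locally a chart followed by an element of $\Aff$. We require each fold
point to have a \emph{fold chart}: a homeomorphism $\phi$ from a neighborhood
onto an open subset of $H$, sending the point to $0$, such that $\psi\circ\phi$
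is an integral affine immersion away from that point.
\end{defn}

These are the integral affine surfaces with right polygonal boundary and edge
folds of~\cite{GS}. The following statement collects the central results of
that paper (Theorems 3.5, 3.7, 5.2 and 5.4, in the numbering of the arXiv
version), together with the description of the base on which they rest.

\begin{thm}[Gay--Symington]\label{T:main}\leavevmode
\begin{enumerate}
\item The local moment maps of a locally toric near-symplectic manifold make
$B$ an edge-folded surface, its \emph{base}, with $F=\pi(Z)$.
\item Every edge-folded surface is the base of such a manifold.
\item That manifold is unique up to isomorphism if and only if $B$ is
noncompact or has nonempty boundary.
\item An edge-folded surface is the base of a toric near-symplectic manifold if
and only if there is an integral affine immersion
$\Phi\colon B\setminus F\to\bR^2$. Every such $\Phi$ extends continuously over
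$F$. The toric manifold with base $B$ and moment map $\Phi\circ\pi$ exists and
is unique up to equivariant isomorphism, and $B$ alone determines it up to
isomorphism.
\end{enumerate}
\end{thm}

The proof in~\cite{GS} obtains local models on $X\setminus Z$ from the
equivariant symplectic neighborhood theorem, and along $Z$ from the matrix of
$D\omega$ and a count of half-turns. It proves uniqueness in the toric case by
the sheaf cohomology argument of Lerman and Tolman~\cite{LT}, and reduces the
locally toric case to this by cutting the base along arcs.
Kaufman~\cite{Kaufman} gives a version of the toric case, starting from the
argument of~\cite{LT} and Honda's local theory. When $Z$ is empty there are
classifications in all dimensions~\cite{BM,KL,FM}. Applying them to
$X\setminus Z$ is not enough, because a symplectomorphism of $X\setminus Z$
need not extend continuously across $Z$.

Our argument runs as follows. In any smooth polar coordinates about an orbit,
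\[
  \omega=dp_1\wedge dq_1+dp_2\wedge dq_2+(\text{a smooth 2-form on the base}).
\]
The shape of the base can be read off from this formula. If $B$ is not closed,
the fibration has a section, and the pullback of $\omega$ by that section has a
primitive. Translating the section by the primitive makes it Lagrangian. Two
manifolds with Lagrangian sections $\sigma,\sigma'$ are then identified by
$t\cdot\sigma\mapsto t\cdot\sigma'$.

Correcting a section by a primitive is Duistermaat's method for regular
fibrations~\cite{Duistermaat}. Replacing a toric manifold by a torus bundle
over a manifold with corners is an idea of Meinrenken, developed by Karshon and
Lerman~\cite{KL} and, for smooth actions, by Karshon and Kuroki~\cite{KK}. The
contribution here is to make these ideas work at the vanishing locus. We
recognize a fold by following level curves (Proposition~\ref{P:fold}), and we
write down a primitive that keeps the section continuous there
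(Lemma~\ref{L:primitive}). No result of the papers just mentioned is assumed.
Apart from textbook topology, we use only the four classical facts stated in
Appendix~\ref{A:facts}.

\section{Local models}\label{S:local}

Let $M$ be a product of two factors. The $j$th factor is either a
\emph{cylinder} $\bR\times S^1$ with coordinates $(s_j,q_j)$, or a \emph{plane}
$\bC$ with coordinate $w_j=\sqrt{2s_j}\,e^{iq_j}$. In both cases
$ds_j\wedge dq_j$ is a smooth area form. The torus acts on $M$ by translating
$q=(q_1,q_2)$, and the orbit map $s=(s_1,s_2)$ has as its image a plane, a
half-plane or a quadrant. A function of $s$ is called smooth if it extends
smoothly across the boundary. We abbreviate $\sum dp_j\wedge dq_j$ to
$dp\wedge dq$.

\begin{example}[Away from the vanishing locus]\label{E:standard}
On $\bC^2$ the form $ds\wedge dq$ is symplectic, and the action is toric with
moment map $p=s$.
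\end{example}

\begin{example}[Near a vanishing circle \cite{GK,GS}]\label{E:fold}
On $(\bR\times S^1)\times\bC$ write $s=(z,u)$ and $w_2=x+iy$, and put
$p=\psi(s)$. Then
\[
 \omega=dp\wedge dq=(2z\,dz-x\,dx-y\,dy)\wedge dq_1+2z\,dx\wedge dy
   +dz\wedge(x\,dy-y\,dx).
\]
This form depends linearly and injectively on $(x,y,z)$, and its square is
$2(4z^2+2u)$ times the product volume form. It is therefore near-symplectic,
with vanishing locus $\{s=0\}$ and moment map $p$.
\end{example}

Now let $\pi\colon X\to B$ be locally toric. A \emph{polar chart} is a
diffeomorphism from an invariant open subset of $X$ onto one of some $M$,
equivariant for one of the local toric actions. It need not respect any
2-forms. It is \emph{centered} at an orbit if $s=0$ there, and we then
normalize the moment map to vanish on that orbit. We shrink centered charts
without comment.

A chart can be recentered at any of its orbits without changing $q$: regard
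each plane factor with $w_j\ne0$ as part of a cylinder, and translate $s$. We
may also interchange the factors, change the signs of $q_j$ and $p_j$ together,
or replace $q$ by $q+f(s)$ with $f$ smooth.

\begin{lemma}\label{L:charts}
Moment maps are invariant, and every orbit is the center of a polar chart.
Every orbit in $Z$ is a circle.
\end{lemma}

\begin{proof}
The function $V_ip_j=\omega(V_i,V_j)$ is constant on each orbit and vanishes
where $p_j$ attains its maximum on that orbit. Hence $p$ is invariant.

By the slice theorem~(A1), it suffices to identify the stabilizer $K$ of a
point $x$ and its faithful representation on the normal space $\nu$ to the
orbit. If $x\in Z$ then the whole orbit lies in $Z$, so its tangent space lies
in $\ker D\omega_x$, which is a $K$-invariant line.

If the orbit has dimension $2$, then $x\notin Z$. So $dp$ identifies $\nu$ with
the trivial representation $\bR^2$, and $K$ is trivial. If the orbit has
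dimension $1$, then $K$ is a closed one-dimensional abelian subgroup of
$SO(3)$, hence the group of rotations about an axis. If the orbit is a point,
then $K=T$ is a maximal torus of $SO(4)$. This preserves no line, so
$x\notin Z$. After an automorphism of $T$, the three cases give the models $M$
with zero, one and two plane factors.
\end{proof}

Let $R\subset M$ be the surface on which $q_j=0$ for the cylinder factors and
$w_j$ is real for the plane factors. It meets every orbit, and it has
coordinates $x_j=s_j$ or $x_j=w_j$, respectively. For a plane factor, rotation
through the angle $\pi$ acts on $R$ by $x_j\mapsto-x_j$. Suppose $v$ is a
smooth complex function on a centered chart with $v(t\cdot x)=e^{im\cdot t}v(x)$
for some $m\in\bZ^2$. Then $v|_R$ has the parity of $m_j$ in each plane
coordinate $x_j$, and Whitney's theorem~(A2) gives
\begin{equation}\label{E:weight}
  v=e^{im\cdot q}\,r\,h(s),
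\end{equation}
where $h$ is smooth and $r$ is the product of the $|w_j|$ over the plane
factors with $m_j$ odd. In particular, invariant smooth functions such as $p$
are smooth functions of $s$.

\begin{lemma}\label{L:formula}
In a centered polar chart, $p_j=s_jg_j(s)$ for each plane factor, and
\begin{equation}\label{E:omega}
  \omega=dp\wedge dq+b(s)\,ds_1\wedge ds_2,
\end{equation}
with $g_j$ and $b$ smooth. The Jacobian $J=\det(\del p/\del s)$ vanishes
exactly on $Z$. If the center is not in $Z$, the chart can be modified so that
$s=p$, with $q$ changed only by signs.
\end{lemma}

\begin{proof}
Along $\{w_j=0\}$ we have $V_j=0$, so $dp_j=0$ and $p_j=0$ there. Thus $s_j$
divides $p_j$.

On the free orbits, $\omega-dp\wedge dq$ is invariant and is annihilated by
$V_1$ and $V_2$, so \eqref{E:omega} holds there for some function $b$. The
restriction of $\omega$ to $R$ is then
$b(s)\bigl(\prod x_j\bigr)dx_1\wedge dx_2$, the product being over the plane
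factors. Its coefficient is smooth on $R$ and odd in each of these $x_j$, so
$b$ is smooth by~(A2). Squaring \eqref{E:omega} gives
$\omega^2=2J\,ds_1\wedge dq_1\wedge ds_2\wedge dq_2$, which proves the
assertion about $J$.

If $J(0)\ne0$ then each $g_j(0)\ne0$, and after sign changes $g_j>0$. By the
inverse function theorem, $s\mapsto p(s)$ is a diffeomorphism between
neighborhoods of $0$ in the orbit space of $M$. Its lift
$(s,q)\mapsto(p(s),q)$ multiplies each $w_j$ by $\sqrt{g_j(s)}$. This lift is
smooth, and so is its inverse, which has the same form.
\end{proof}

It follows from Lemma~\ref{L:charts} that $B$ is a surface whose interior
parameterizes the free orbits. We next show that the angles of two polar charts
are smoothly related, even over $\del B$. Statements of this kind are usually
deduced from a theorem of Haefliger and Salem~\cite{HS}, but here
\eqref{E:weight} suffices.

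\begin{lemma}\label{L:transition}
On each component of the overlap of two polar charts, $s'$ is a smooth function
of $s$, and
\[
  p'=Ap+c,\qquad q'=A^{-T}q+f(s),
\]
where $A\in GL(2,\bZ)$, $c\in\bR^2$, and the $T$-valued function $f$ is smooth
up to the boundary.
\end{lemma}

\begin{proof}
The two actions have the same orbits, so $s'$ and $p'$ are smooth functions of
$s$. Over the interior, which is connected and dense, put $A=\del p'/\del p$.
Then $V_i'=\sum_jA_{ij}V_j$. Both actions are free there and all four flows
have period $2\pi$, so $A$ and $A^{-1}$ are integral. Hence $A$ is constant,
$p'=Ap+c$, and $f=q'-A^{-T}q$ is invariant.

To extend $f$ smoothly to a boundary point, recenter both charts there. Let $v$
be $w'_l$ or $e^{iq_l'}$, according to the type of the $l$th factor. Then
\eqref{E:weight} holds with $m$ the $l$th row of $A^{-T}$, so $f_l=\arg h$. It
remains to see that $h(0)\ne0$. Otherwise $|v|=O(|s|)$, so at the center $v$
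vanishes and $dv$ vanishes on $\ker ds$. The first fact forces $v=w_l'$, whose
differential has rank $2$. This contradicts the second, because $\ker ds$ has
dimension at least $3$ along an orbit that is not free.
\end{proof}

When $b=0$, an integral affine identification of bases has a canonical lift.

\begin{lemma}\label{L:lift}
Consider two polar charts, possibly on different manifolds, that miss the
vanishing loci and have $b=0$. Let $\eta$ be a homeomorphism of their orbit
spaces with $p'\circ\eta=Ap+c$, where $A\in GL(2,\bZ)$. Then
$(s,q)\mapsto(\eta(s),A^{-T}q)$ is a well-defined symplectomorphism.
\end{lemma}

\begin{proof}
The formula preserves $dp\wedge dq$ and its inverse has the same form, so we
need only check locally that it defines a smooth map. Recenter at corresponding
orbits, and use Lemma~\ref{L:formula} to arrange $s=p$ and $s'=p'$. Then
$\eta=A$ carries one standard plane, half-plane or quadrant onto another. For a
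plane there is nothing to check. For a quadrant, $A$ permutes the factors. For
a half-plane, order the factors so that both half-planes are $H$. Then
$A=\left(\begin{smallmatrix}\epsilon&k\\0&1\end{smallmatrix}\right)$ with
$\epsilon=\pm1$ and $k\in\bZ$, and the map is
\[
 (s_1,q_1,w_2)\mapsto
 \bigl(\epsilon s_1+\tfrac k2|w_2|^2,\ \epsilon q_1,\
 e^{-i\epsilon kq_1}w_2\bigr).\qedhere
\]
\end{proof}

It remains to describe the moment map near $Z$. Take a polar chart centered at
an orbit in $Z$, with the cylinder as first factor. Write $s=(z,u)\in H$,
$w_2=x+iy$ and $p_2=ug$.

\begin{prop}\label{P:fold}
The center is isolated among the orbits in $Z$. After possibly replacing
$(p,q)$ by $(-p,-q)$, we have $p=\psi\circ\phi$ for a homeomorphism $\phi$
between neighborhoods of $0$ in $H$ that fixes $0$.
\end{prop}

\begin{proof}
At points with $u=0$, formula \eqref{E:omega} reads
\[
  \omega=\del_zp_1\,dz\wedge dq_1+g\,dx\wedge dy,
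  \qquad\text{and}\qquad J=g\,\del_zp_1 .
\]
Both coefficients of $\omega$ vanish at $z=0$. Since $V_1$ spans the kernel of
$D\omega$, at least one of them has a simple zero. Free orbits are not in $Z$,
so the center is isolated, and $J$ has constant sign on a punctured
neighborhood of $0$ in $H$. Reversing $z$ if necessary, assume $J>0$ there.
Reversing $(p,q)$ if necessary, which preserves $J$, assume that $\del_zg(0)>0$
or $\del_z^2p_1(0)>0$. It follows that
\begin{itemize}
\item[(a)] on $\{u=0\}$, both $g$ and $\del_zp_1$ have the sign of $z$.
\end{itemize}
We claim that, near $0$,
\begin{itemize}
\item[(b)] on $\{u>0\}$, the map $p$ is injective and misses the ray
$[0,\infty)\times\{0\}$.
\end{itemize}
In each of the two cases we replace $z$ by a new coordinate with positive
$z$-derivative, and work in a small box $|z|<\epsilon$, $0\le u<\epsilon$.

\emph{Case 1: $\del_zg(0)>0$.} Take $g$ as the new $z$. Then $p_2=zu$ and
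$J=(z\del_z-u\del_u)p_1$. The level sets of $p_2$ in $\{u>0\}$ are connected
curves tangent to $z\del_z-u\del_u$, so $p_1$ is strictly monotone on each. On
the zero level $\{z=0\}$ we have $\del_up_1<0$, hence $p_1<0$. This proves~(b).

\emph{Case 2: $\del_z^2p_1(0)>0$.} By the Morse lemma~(A3) we may assume
$p_1=z^2-h(u)$. Then $J=2z\,\del_up_2+h'\del_zp_2$, and setting $z=0$ shows
that $h'\neq0$ for $u>0$. The level set $\{p_1=c\}$ is thus the graph
$u=h^{-1}(z^2-c)$, along which $dp_2/dz=J/h'$ where $u>0$.

If $h'<0$, then for small $c>0$ this graph is an arc with both ends on
$\{u=0\}$, where $p_2=0$. This is impossible since $p_2$ is strictly monotone
on the arc. So $h'>0$, and $p_2$ increases with $z$ along each graph. For
$c<0$ the graph is connected. For $c\ge0$ its part in $\{u>0\}$ consists of two
arcs issuing from $(\pm\sqrt c,0)$, with $p_2>0$ on the right arc and $p_2<0$
on the left. Again (b) follows.

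Now regard $p$ as complex valued and $H$ as the closed upper half of $\bC$. For
$u>0$ let $\zeta$ be the square root of $p$ with positive imaginary part, and
put $\zeta(z,0)=\operatorname{sgn}(z)\sqrt{p_1(z,0)}$. By (a) and (b), $\zeta$
is well defined and injective. It is continuous at $0$ since $|\zeta|^2=|p|$,
and at the other boundary points since $p_2=ug$ has the sign of $z$ at nearby
interior points. It sends boundary to boundary and interior to interior.
Invariance of domain, applied to its double, shows that $\zeta$ is a
homeomorphism onto a neighborhood of $0$ in $H$.

We have written $p=\zeta^2$. The same argument applies to Example~\ref{E:fold}
and gives $\psi=\zeta_0^2$. Take $\phi=\zeta_0^{-1}\circ\zeta$.
\end{proof}

\begin{rmk}
We have used only the rank condition of Definition~\ref{D:near}, which is the
definition given in~\cite{GS}. It is slightly weaker than being self-dual for
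some metric and transverse to zero. For example, $p=(z^4-u^2,zu)$ gives a
near-symplectic form $dp\wedge dq$ with $J=4z^4+2u^2$. Its square vanishes to
fourth order, which cannot happen for a self-dual form with nonzero derivative.
Our proof covers such forms as well.
\end{rmk}

\section{Locally toric near-symplectic manifolds}\label{S:locallytoric}

\subsection{Integral affine bases}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
By Lemma~\ref{L:formula}, suitable translates of the local moment maps are
charts on $B\setminus\pi(Z)$. By Lemma~\ref{L:transition}, their transition
maps are locally in $\Aff$. By Proposition~\ref{P:fold}, the closed set
$\pi(Z)$ is discrete and each of its points has a fold chart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
Cover $B$ by connected charts of $B\setminus F$, together with one fold chart
onto a half-disk for each fold point. Over a chart of the first kind place the
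corresponding open subset of Example~\ref{E:standard}. Over a fold chart place
that of Example~\ref{E:fold}. All these pieces have $b=0$, and no overlap
contains a fold point.

On each component of an overlap we have $p'=Ap+c$, and we glue by
$q'=A^{-T}q$. The gluing maps are symplectomorphisms by Lemma~\ref{L:lift}, and
they satisfy the cocycle condition because the matrices $A$ do. The result is
Hausdorff since $B$ and the pieces are. It is a locally toric near-symplectic
manifold with base $B$, and $\pi$ is smooth for the smooth structure on $B$
given by the coordinates $s$.
\end{proof}

\subsection{Lagrangian sections}

To prove uniqueness we must remove the term $b$ from \eqref{E:omega} by
shifting the angles. Along a vanishing circle the angle $q_2$ is collapsed but
$q_1$ is not, so only the shift in $q_1$ needs to have a limit there. The next
lemma provides such a shift.

\begin{lemma}\label{L:primitive}
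In the setting of Proposition~\ref{P:fold}, let $\beta$ be a smooth 2-form near
$0$ in $H$. On a punctured neighborhood of $0$ it has a smooth primitive
$f_1\,dp_1+f_2\,dp_2$ such that $f_1\to0$ at $0$.
\end{lemma}

\begin{proof}
Since $p=\zeta^2$, the map $p$ identifies a compact neighborhood $N$ of $0$
with a square $|p_1|,|p_2|\le\delta$ slit along the positive $p_1$-axis. Away
from $0$ it gives smooth local coordinates, so there
$\beta=\lambda\,dp_1\wedge dp_2$ with $\lambda$ smooth up to each side of the
slit. Integrating from the left and from the right gives two primitives
\[
  \gamma_\pm=\Bigl(\int_{\pm\delta}^{p_1}\lambda(\tau,p_2)\,d\tau\Bigr)dp_2 .
\]
The form $\gamma_-$ is smooth off the closed slit, and $\gamma_+$ is smooth off
the closed negative $p_1$-axis. For $p_2\ne0$ we have $\gamma_--\gamma_+=da$,
where
\[
  a(p_2)=\int_0^{p_2}\!\!\int_{-\delta}^{\delta}\lambda(\tau,\tau')\,d\tau\,d\tau' .
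\]
This integral converges, and tends to $0$ with $p_2$, because
$\int_N|\beta|<\infty$.

Choose a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on
$[1,\infty)$. For $p_2\ne0$ put $\ell=(a^2+p_2^2)^{1/4}$,
$\kappa=\chi(p_1/\ell)$, and
\[
  \gamma=\gamma_--d(\kappa a)=\gamma_++d\bigl((1-\kappa)a\bigr).
\]
Since $\ell\to0$ as $p_2\to0$, this form agrees with $\gamma_-$ near each point
of the open negative axis, and with $\gamma_+$ near each point of the open
slit. It therefore extends to a smooth primitive of $\beta$ on
$N\setminus\{0\}$. Its $dp_1$-coefficient is $0$ for $p_2=0$ and is
$-a\,\chi'(p_1/\ell)/\ell$ otherwise. This tends to $0$ because $|a|\le\ell^2$.
\end{proof}

\begin{prop}\label{P:section}
Suppose that $B$ is noncompact or has nonempty boundary. Then $\pi$ has a
continuous section $\sigma$ such that every orbit outside $Z$ lies in a polar
chart in which $b=0$ and $\sigma$ is given by $q=0$.
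\end{prop}

\begin{proof}
For each polar chart, with orbit space $U\subset B$, form the product
$U\times T$ with coordinates $(s,q)$. By Lemma~\ref{L:transition}, the
coordinates $s$ make $B$ a smooth surface with corners, and these products glue
to a smooth torus bundle $\widehat X\to B$. The natural maps $U\times T\to X$
fit together, and \eqref{E:omega} defines a smooth 2-form $\omega$ on
$\widehat X$. All the required compatibilities hold over the interior of $B$,
where $\widehat X=X$, and hence everywhere by continuity.

The surface $B$ has the homotopy type of a graph. As the fibers of $\widehat X$
are connected, it has a smooth section $\sigma_0$. As $H^2(B;\bR)=0$, the form
$\beta=\sigma_0^*\omega$ has a primitive $\gamma$.

On a small punctured half-disk about a fold point, which is simply connected,
the primitive of Lemma~\ref{L:primitive} equals $\gamma+dh$ for some smooth
$h$. Replace $\gamma$ by $\gamma+d(\rho h)$, where $\rho$ is a cutoff function
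equal to $1$ near the fold point. Do this on disjoint half-disks about all the
fold points. Then $\gamma$ is a primitive of $\beta$ on $B\setminus F$ that
satisfies the conclusion of Lemma~\ref{L:primitive} at each of them.

In a polar chart write $\sigma_0$ as $q=k(s)$ and $\gamma$ as
$f_1\,dp_1+f_2\,dp_2$. Define $\sigma$ over $B\setminus F$ by
\[
  q=k(s)+f(s).
\]
Under a change of chart $f$ is multiplied by $A^{-T}$, so this does not depend
on the chart. By \eqref{E:omega},
\[
  \sigma^*\omega=\beta+dp\wedge df=\beta-d\gamma=0 .
\]
In the polar chart with angles $q-k-f$, the section is given by zero angles,
and so $b\,ds_1\wedge ds_2=\sigma^*\omega=0$.

Finally, regard $\sigma$ as a map to $X$. On approaching a fold point we have
$z\to0$, $w_2\to0$ and $q_1=k_1+f_1\to k_1(0)$. Thus $\sigma$ extends
continuously over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(3), sufficiency]
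Let $X$ and $X'$ have the same base $B$, not closed, and take sections $\sigma$
and $\sigma'$ from Proposition~\ref{P:section}. Over a small disk, half-disk or
quarter-disk $U\subset B$, their moment maps differ by an element of $\Aff$. We
may therefore choose the two local actions to have the same moment map on $U$.
Set
\begin{equation}\label{E:iso}
  \Psi\bigl(t\cdot\sigma(y)\bigr)=t\cdot\sigma'(y),
  \qquad y\in U,\ t\in T .
\end{equation}
Another choice reparameterizes both actions by the same automorphism of $T$, so
it gives the same rule.

Over $B\setminus F$, in the charts of Proposition~\ref{P:section}, this rule is
the map of Lemma~\ref{L:lift}. It is thus a well-defined symplectomorphism
$X\setminus Z\to X'\setminus Z'$. In particular, $\sigma(y)$ and $\sigma'(y)$
have the same stabilizer for $y\in U\setminus F$. This also holds for $y\in F$,
because a polar chart shows that the stabilizer over a fold point equals that
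over nearby boundary points.

The maps $(y,t)\mapsto t\cdot\sigma(y)$ and $(y,t)\mapsto t\cdot\sigma'(y)$ are
continuous proper surjections from $U\times T$ onto the parts of $X$ and $X'$
over $U$. They are therefore quotient maps, and we have just seen that they
make the same identifications. Hence $\Psi$ is a homeomorphism.
\end{proof}

\subsection{Closed bases}

When $B$ is closed, $F$ is empty and $\pi$ is a Lagrangian torus bundle. These
have been classified~\cite{Mishachev,Sepe,Kozlov}, and \cite{GS} refers to
known examples for the failure of uniqueness. We check directly that it fails
for every closed base. The holonomy argument below is a familiar one in affine
geometry; compare~\cite{FGH}.

\begin{proof}[Proof of Theorem~\ref{T:main}(3), necessity]
Let $B$ be closed. The manifold $(X,\omega)$ constructed in part~(2) has the
Lagrangian section $q=0$. Isomorphisms preserve the existence of a Lagrangian
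section, so it suffices to find a manifold with base $B$ that has none.

Suppose $B$ is orientable. For any 2-form $\beta$ on $B$, the form
$\omega+\pi^*\beta$ has the same square and the same local moment maps as
$\omega$. As $\sigma$ ranges over all sections, $\int_B\sigma^*\omega$ takes
only countably many values, since it depends only on a class in $H_2(X;\bZ)$.
If $-\int_B\beta$ is not among them, no section is Lagrangian for
$\omega+\pi^*\beta$.

Suppose $B$ is not orientable. Its orientation cover is a torus by~(A4), so the
affine holonomy group of that cover is abelian, with linear parts in
$SL(2,\bZ)$. If one of these linear parts did not have $1$ as an eigenvalue,
the corresponding affine map would have a unique fixed point, which the whole
group would fix. The radial vector field about that point would then descend to
the torus, and its flow would increase the total area, which is impossible. So
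all these linear parts are unipotent.

It follows that every monodromy matrix of $B$ has unipotent square, and so has
trivial fourth power mod $2$. The image of the monodromy in
$GL(2,\bZ/2)\cong S_3$ thus has order at most $2$. It therefore fixes one of
the three nonzero homomorphisms $\theta\colon\pi_1(T)\to\bZ/2$.

Choose a disk $D\subset B$ with affine coordinates $p$ centered at a point $o$,
ordered so that $\theta$ is nonzero on the $q_1$-circle. Reglue $\pi^{-1}(D)$
to $\pi^{-1}(B\setminus\{o\})$ by
\[
  q\mapsto q+(\arg p,\ \log|p|).
\]
This map is symplectic because
$dp_1\wedge d\arg p+dp_2\wedge d\log|p|=0$, and the new manifold has the same
base. The old zero section winds once around the $q_1$-circle over $\del D$. So
$\theta$ carries the obstruction to a section, a class in $H^2(B;\pi_1(T))$
with local coefficients, to the generator of $H^2(B;\bZ/2)$. The new fibration
therefore has no section at all.
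\end{proof}

\section{Toric near-symplectic manifolds}\label{S:toric}

A toric action is determined by its moment map, since $\omega$ is nondegenerate
on a dense set. The toric classification is therefore a consequence of what we
have already proved.

\begin{proof}[Proof of Theorem~\ref{T:main}(4)]
By part~(1), the moment map of a toric manifold induces an integral affine
immersion of $B\setminus F$.

Conversely, let $\Phi$ be such an immersion, and let $X$ be the manifold
constructed in part~(2). On each chart of that construction $\Phi=Ap+c$ for a
single element of $\Aff$, since the chart remains connected when its fold
point, if any, is removed. So $\Phi$ extends continuously over $F$, and near a
fold point it has the form $A\psi+c$. In particular it is injective on the
interior and two-to-one on the punctured boundary there, as required
in~\cite[Theorem 3.5]{GS}. On each piece, $\Phi\circ\pi$ is the moment map of
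the given action composed with an automorphism of $T$. These actions agree on
overlaps, and so define a toric action on $X$.

The surface $B$ is not closed, for otherwise the first component of $\Phi$
would have an interior maximum. By part~(3), $B$ determines the manifold up to
isomorphism. If two toric manifolds with base $B$ induce the same $\Phi$, we
may use their global actions in \eqref{E:iso}, and then $\Psi$ is equivariant.
\end{proof}

\appendix
\section{Classical facts}\label{A:facts}

\begin{itemize}
\item[(A1)] \emph{The slice theorem} \cite[Chapter VI]{Bredon}. Let a torus $T$
act smoothly on a manifold, let $K$ be the stabilizer of a point, and let $\nu$
be the normal space to the orbit at that point. An invariant neighborhood of
the orbit is equivariantly diffeomorphic to $T\times_K\nu$. If the manifold is
connected and oriented and the action is effective, then $K$ acts on $\nu$
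faithfully and preserves its orientation.

\item[(A2)] \emph{Whitney's theorem on even functions} \cite{Whitney}. A smooth
function of $(x_1,x_2)$ near $0$ that is even in $x_j$ is a smooth function of
$x_j^2$ and the other variable. One that is odd in $x_j$ is $x_j$ times such a
function. If the function has a parity in each variable, this can be applied to
both in turn.

\item[(A3)] \emph{The Morse lemma with a parameter}
\cite[Appendix C.6]{Hormander}. Suppose $G(z,u)$ is smooth, with
$\del_zG(0)=0$ and $\del_z^2G(0)>0$. Then near $0$ we have
$G=\tilde z^{\,2}-h(u)$, where $h$ and $\tilde z=\tilde z(z,u)$ are smooth,
$\tilde z(0)=0$ and $\del_z\tilde z>0$.

\item[(A4)] \emph{Benz\'ecri's theorem} \cite{Benzecri,Milnor}. A closed
orientable surface with an affine structure is a torus. This is used only for
closed nonorientable bases.
\end{itemize}

\end{document}
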